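\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the large deviation bounds\\ for the Airy point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhong's large deviation bounds for the Airy point process. The same argument yields the full large deviation principle. The upper bound comes from the Pr\'ekopa--Leindler inequality for the ordered eigenvalues of the Gaussian unitary ensemble (GUE), and the lower bound from a change of variables. Both estimates hold however large the matrix is, so convergence in distribution suffices to carry them to the Airy point process. The stochastic Airy operator is not used, and the only estimates imported from random matrix theory concern the mean and variance of the GUE counting function.
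\end{abstract}

\section{Introduction}

The Airy point process \cite{For,TW} is the limit of the largest eigenvalues of the Gaussian unitary ensemble (GUE) after centering and scaling. It is determinantal, with kernel
\[
K^{\mathrm{Ai}}(x,y)=\frac{\mathrm{Ai}(x)\mathrm{Ai}'(y)-\mathrm{Ai}'(x)\mathrm{Ai}(y)}{x-y}.
\]
An account of its basic properties can be found in \cite[Section 4.2]{AGZ}.

Our subject is the \emph{large deviations} of its empirical measure. By an identity of Borodin and Gorin \cite{BG}, these govern the lower tail of the Kardar--Parisi--Zhang (KPZ) equation, which led Corwin and Ghosal \cite{CG} to ask for a large deviation principle (LDP). A rate function was predicted in \cite{CGKLT} by a formal edge limit of the LDP of Ben Arous and Guionnet \cite{BAG}. The KPZ lower tail was then obtained by other routes in \cite{Tsa,CC}. For the Airy point process itself, Zhong proved large deviation bounds in \cite{Zho19} and the full LDP in \cite{Zho24}. To our knowledge these are the only existing proofs; the recent LDP for the Airy line ensemble \cite{QR} takes them as input. The argument of \cite{Zho19} rests on tail estimates for the stochastic Airy operator, a quantitative coupling of that operator with a tridiagonal matrix, and a refinement of the edge rigidity of \cite{BEY}. The proof below needs none of these.

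We now state the results. Let $a_1>a_2>\cdots$ be the points of the Airy point process, and let $\nu_0$ be the measure with density $\pi^{-1}\sqrt{x}$ on $[0,\infty)$. We fix $R_0\geq 1$ and set, for positive integers $k$,
\[
\nu_{k;R_0}:=\Big(\frac1k\sum_{i=1}^{\infty}\delta_{-k^{-2/3}a_i}-\nu_0\Big)\Big|_{[-R_0,R_0]}.
\]

\begin{definition}
Let $\cX$ consist of the finite signed measures $\mu$ on $[-R_0,R_0]$ with $\mu+\nu_0\geq0$ on that interval. It carries the weak topology, which is induced by the metric
\[
d(\mu,\mu'):=\sup\Big\{\Big|\int f\,d(\mu-\mu')\Big|:\ \|f\|_\infty\leq1,\ \|f\|_{\mathrm{Lip}}\leq1\Big\}.
\]
Let $\cZ_0$ consist of the compactly supported finite signed measures $\mu$ on $\R$ with $\mu+\nu_0\geq0$ and $\mu(\R)=0$.
\end{definition}

The two rate functions of \cite{Zho19} are as follows. We write $x_\pm:=\max\{\pm x,0\}$.

\begin{definition}\label{D:rates}
Put $\Sigma(\mu):=-\iint\log|x-y|\,d\mu(x)d\mu(y)$, and define
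\begin{align*}
I(\mu)&:=\Sigma(\mu)+\frac43\int x_-^{3/2}\,d\mu(x), &&\mu\in\cZ_0,\\
I_1(\mu)&:=\inf\{I(\tilde\mu):\tilde\mu\in\cZ_0,\ \tilde\mu|_{[-R_0,R_0]}=\mu\}, &&\mu\in\cX.
\end{align*}
(The negative part of $\mu\in\cZ_0$ has a bounded density, so $\Sigma(\mu)$ is well defined in $(-\infty,\infty]$.) For $\mu\in\cX$ and a constant $c_0>0$, put $\phi_\mu(x):=\mu([-R_0,x])$ and $I_2(\mu):=\sup_{|x|\leq R_0}\psi_\mu(x)$, where $\psi_\mu(x):=0$ if $\phi_\mu(x)=0$, and otherwise
\[
\psi_\mu(x):=\begin{cases}
\frac43|x|^{3/2}|\phi_\mu(x)|, & x<0,\\[4pt]
\min\Big\{\frac23R_0^{3/2}|\phi_\mu(x)|,\ \dfrac{c_0\min\{\phi_\mu(x)^2,x^3/6\}}{8\log\max\{2,x^{3/2}/|\phi_\mu(x)|\}}\Big\}, & x\geq0.
\end{cases}
\]
\end{definition}

The following is the main theorem of \cite{Zho19}.

\begin{theorem}\label{Main1}
For a suitable absolute constant $c_0>0$, the following statements hold.
\begin{enumerate}
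\item[(a)] (LDP lower bound) If $O\subseteq\cX$ is open, then
\[
\liminf_{k\to\infty}k^{-2}\log\PP(\nu_{k;R_0}\in O)\geq-\inf_O I_1.
\]
\item[(b)] (LDP upper bound) If $F\subseteq\cX$ is closed, then
\[
\limsup_{k\to\infty}k^{-2}\log\PP(\nu_{k;R_0}\in F)\leq-\inf_F I_2,
\]
and $\inf_F I_2>0$ whenever $0\notin F$.
\item[(c)] (Exponential tightness) The sets $K_\eta:=\{\mu\in\cX:|\mu|([-R_0,R_0])\leq\eta R_0^{3/2}\}$, $\eta>0$, are compact, and
\[
\lim_{\eta\to\infty}\limsup_{k\to\infty}k^{-2}\log\PP(\nu_{k;R_0}\notin K_\eta)=-\infty.
\]
\end{enumerate}
\end{theorem}

The upper bound that we prove is in fact sharp, so we also recover the LDP of \cite{Zho24} for the Airy point process.

\begin{theorem}\label{Main2}
The measures $\nu_{k;R_0}$ satisfy the LDP on $\cX$ with speed $k^2$ and good rate function
\[
\bar I_1(\mu):=\lim_{\delta\to0^+}\inf\{I_1(\mu'):d(\mu',\mu)<\delta\}.
\]
\end{theorem}

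\begin{remark}
The value of $c_0$ is not specified in \cite{Zho19} either. Nothing depends on it: by part (a), no upper bound for small balls can have a rate larger than $\bar I_1$.
\end{remark}

\begin{remark}
We do not revisit the other results of \cite{Zho19}, such as the coupling and the KPZ tail bounds, nor the extension to Airy$_\beta$ processes with integer $\beta$ in \cite{Zho19,Zho24}.
\end{remark}

The idea of the proof is to describe a configuration by \textbf{how far each particle has moved}. We write a measure as the image $T_\#\nu_0$ of $\nu_0$ under a non-decreasing map $T$, and assign to $T$ the energy
\begin{equation}\label{energy}
\cE(T):=\iint h\Big(\frac{T(s)-T(t)}{s-t}\Big)d\nu_0(s)d\nu_0(t),\qquad h(r):=r-1-\log r,
\end{equation}
where $h(0)=h(\infty)=\infty$. Unlike the logarithmic kernel, this integrand is non-negative. Distant particles can therefore be discarded in the upper bound, and the field that they create never has to be estimated. There are three steps.

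\paragraph{Step 1} \textbf{Reduction to the GUE.} For each $k$ we take a matrix so large that its rescaled spectrum is within L\'evy--Prokhorov distance $e^{-k^3}$ of the Airy point process. We never need to know how large this is.

\paragraph{Step 2} \textbf{The energy of a monotone map.} We show that $\cE(T)=I(T_\#\nu_0-\nu_0)$ for compactly supported displacements, and that a map can be truncated and smoothed without raising its energy. The convexity of the logarithmic energy along monotone maps, which underlies (\ref{energy}), is known from the work of Blower \cite{Blo} and Ledoux and Popescu \cite{LP}; it was applied to infinite log-gases in \cite{EHL}.

\paragraph{Step 3} \textbf{Matching estimates for the GUE.} The Pr\'ekopa--Leindler inequality shows that an event of probability $e^{-\Gamma k^2}$ contains a configuration of energy at most about $\Gamma$. This is the concentration argument of Maurey \cite{Mau} and Bobkov and Ledoux \cite{BL}, with an interpolation parameter tending to $0$. Since $\cE$ does not see translations, we add a dyadic Hardy inequality, which forces $T(s)-s\to0$ at infinity. For earlier uses of the log-concavity of ordered eigenvalues, see \cite{BEY,BKM,Joh26}. For the lower bound we move the eigenvalues by a smooth map and compute the relative entropy with the loop equation, in the spirit of \cite{Joh98,Shc,BFG}.

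\bigskip

The letters $C,c$ stand for positive absolute constants that may differ between occurrences; a subscript indicates further dependence. Sections \ref{S2}, \ref{S3} and \ref{S4} carry out Steps 1, 2 and 3, and Section \ref{S5} deduces the two theorems.

\section{Airy point process and Gaussian unitary ensemble}\label{S2}

Section \ref{S2.1} lists the results that we quote. In Section \ref{S2.2} we replace the Airy point process by a GUE, whose typical configurations are described in Section \ref{S2.3}.

\subsection{Background}\label{S2.1}

The eigenvalues $\lambda_1>\cdots>\lambda_n$ of the GUE of size $n$ have density proportional to $\exp(-\frac12\sum_i\lambda_i^2)\prod_{i<j}(\lambda_i-\lambda_j)^2$. Let $N(t):=\#\{i:\lambda_i\geq t\sqrt n\}$.

\begin{proposition}[\cite{For,TW}; see also \cite{AGZ}]\label{P:edge}
As $n\to\infty$, the point process $\{n^{1/6}(\lambda_i-2\sqrt n)\}_{i\leq n}$ converges in distribution, in the vague topology, to the Airy point process.
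\end{proposition}

\begin{proposition}\label{P:moments}
For all $n\geq1$ and $t\in\R$,
\[
\Big|\EE N(t)-\frac{n}{2\pi}\int_t^\infty\sqrt{(4-u^2)_+}\,du\Big|\leq C,\qquad \Var N(t)\leq\EE N(t).
\]
\end{proposition}

The first bound is due to G\"otze and Tikhomirov \cite{GT}. The second holds for every determinantal process with a Hermitian kernel $K$, because the number of points in a set $A$ has variance $\int_AK(x,x)dx-\iint_{A^2}|K|^2$.

\begin{proposition}[Pr\'ekopa--Leindler; see \cite{Gar}]\label{P:PL}
Let $\theta\in(0,1)$, and let $f,f_0,f_1\geq0$ be integrable functions on $\R^n$ such that $f(\theta x+(1-\theta)y)\geq f_1(x)^\theta f_0(y)^{1-\theta}$ for all $x,y$. Then $\int f\geq(\int f_1)^\theta(\int f_0)^{1-\theta}$.
\end{proposition}

\subsection{Approximation of the Airy point process by the GUE}\label{S2.2}

Put $\ell:=(n/k)^{2/3}$ and $x_i:=k^{-2/3}n^{1/6}(2\sqrt n-\lambda_i)$. The vector $x$ lies in the convex set $W:=\{x\in\R^n:x_1<\cdots<x_n\}$, where it has density $e^{-H}$ with
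\begin{equation}\label{H}
H(x)=\frac{k}{2\sqrt\ell}\sum_i(x_i-2\ell)^2-\sum_{i\neq j}\log|x_i-x_j|+\text{constant}.
\end{equation}
We identify $x\in W$ with a non-decreasing step function on $(0,\infty)$ by setting
\[
x(s):=x_i\quad\text{if}\quad\frac{i-1}{k}<\nu_0([0,s])\leq\frac ik,
\]
and $x(s):=\infty$ if $\nu_0([0,s])>n/k$. On $\R$, the image of $\nu_0$ under this function is $\rho_x:=k^{-1}\sum_i\delta_{x_i}$. For any non-decreasing $T:(0,\infty)\to(-\infty,\infty]$ that tends to $\infty$, let
\[
\Pi(T):=(T_\#\nu_0-\nu_0)|_{[-R_0,R_0]}\in\cX.
\]

\begin{lemma}\label{L:cont}
Suppose that such maps $T_j$ converge almost everywhere to such a map $T$, and that $T$ is strictly increasing. Then $\Pi(T_j)\to\Pi(T)$ in $\cX$, and $\phi_{\Pi(T_j)}\to\phi_{\Pi(T)}$ pointwise.
\end{lemma}

\begin{proof}
For large $j$ the sets $\{T_j\leq R_0\}$ lie in a fixed bounded interval, and $T_\#\nu_0$ has no atoms. Both claims follow by dominated convergence.
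\end{proof}

Almost surely no $a_i$ equals $\pm k^{2/3}R_0$. Hence for fixed $k$, Proposition \ref{P:edge} shows that $\Pi(x)\to\nu_{k;R_0}$ in distribution as $n\to\infty$. As $\cX$ is separable, the L\'evy--Prokhorov distance between the two laws tends to $0$. \textbf{From now on we take $n=2^{J+3}k$}, where the integer $J=J(k)\geq k$ is so large that this distance is less than $\epsilon_k:=e^{-k^3}$. Then $\sqrt\ell=2^{1+J/3}\to\infty$. Write $\PP_k$ and $\EE_k$ for probability and expectation with respect to $x$. If $A\subseteq\cX$ is Borel and $A^{\epsilon}$ is its $\epsilon$-neighborhood, then
\begin{equation}\label{transfer}
\begin{aligned}
\PP(\nu_{k;R_0}\in A)&\leq\PP_k(\Pi(x)\in A^{\epsilon_k})+\epsilon_k,\\
\PP_k(\Pi(x)\in A)&\leq\PP(\nu_{k;R_0}\in A^{\epsilon_k})+\epsilon_k.
\end{aligned}
\end{equation}

\subsection{Typical configurations}\label{S2.3}

As in \cite{Dal}, we locate the eigenvalues through their counting function. Let $M_x(t):=\rho_x((-\infty,t])$ and
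\[
m(t):=\frac1\pi\int_0^{t_+}\sqrt{u\Big(1-\frac{u}{4\ell}\Big)_+}\,du,\qquad
\Delta(x):=\sup_{t\in\R}\frac{|M_x(t)-m(t)|}{1+m(t)}.
\]
Here $m$ is the distribution function of the rescaled semicircle law, so $m(2\ell)=n/(2k)$ and $m(4\ell)=n/k$.

\begin{lemma}\label{L:typical}
The function $\Delta$ has the following properties.
\begin{enumerate}
\item[(a)] $\EE_k[\Delta^2]\to0$ as $k\to\infty$.
\item[(b)] If $y=y^{(k)}\in W$ and $\Delta(y)\to0$, then $M_y(t)\to\nu_0((-\infty,t])$ for all $t$, and $y(s)\to s$ for all $s>0$.
\item[(c)] If $\Delta(y)\leq1/3$, then $0<y_i\leq(14i/k)^{2/3}$ for $k\leq i\leq n/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Proposition \ref{P:moments} gives $\EE_k[(M_x(t)-m(t))^2]\leq C(1+m(t))/k$. Fix $\epsilon\in(0,1)$, and define $0=t_0<\cdots<t_p=4\ell$ by $1+m(t_j)=\min\{(1+\epsilon)^j,1+n/k\}$. Let $\Delta'$ be the supremum defining $\Delta$, restricted to these points. Summing over $j$ gives $\EE_k[(\Delta')^2]\leq C/(k\epsilon)$. By monotonicity,
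\[
\frac{1-\Delta'}{1+\epsilon}\leq\frac{1+M_x(t)}{1+m(t)}\leq(1+\epsilon)(1+\Delta'),\qquad 0\leq t\leq4\ell.
\]
For $t\notin[0,4\ell]$, the ratio defining $\Delta$ is at most its value at the nearer endpoint. Thus $\Delta\leq\epsilon+2\Delta'$, and (a) follows.

(b) The first claim holds because $\ell\to\infty$. It implies the second, since $y(s)\leq t$ exactly when $M_y(t)\geq\nu_0([0,s])$.

(c) We have $M_y(0)\leq1/3$, so $y_k>0$. Choose $t\leq2\ell$ with $m(t)=2i/k$. Then $M_y(t)\geq\frac23m(t)-\frac13\geq i/k$, so $y_i\leq t$. Finally, $m(t)\geq t^{3/2}/7$ on $[0,2\ell]$.
\end{proof}

\section{Estimates for the energy of a monotone map}\label{S3}

This section is deterministic. Let $\cT$ be the set of non-decreasing maps $T:(0,\infty)\to\R$ with $T(s)-s\to0$ as $s\to\infty$. Since $h(0)=\infty$, a map of finite energy is strictly increasing, and so can serve as the limit in Lemma \ref{L:cont}. Let $\cT_0$ be the set of smooth diffeomorphisms of $\R$ that equal the identity outside a compact set. By restriction we regard them as elements of $\cT$. We prove three propositions.

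\begin{proposition}\label{P:smooth}
If $T\in\cT$, there are $T_j\in\cT_0$ with $\cE(T_j)\leq\cE(T)$ and $T_j\to T$ almost everywhere on $(0,\infty)$.
\end{proposition}

\begin{proposition}\label{P:identity}
Let $T\in\cT$ be bounded below, with $T(s)=s$ for all large $s$. Then $\mu:=T_\#\nu_0-\nu_0$ belongs to $\cZ_0$, and $I(\mu)=\cE(T)$. Every $\mu\in\cZ_0$ arises in this way.
\end{proposition}

\begin{proposition}\label{P:rates}
If $c_0$ is a small enough absolute constant, then $\bar I_1(\Pi(T))\leq\cE(T)$ and $I_2(\Pi(T))\leq\cE(T)$ for all $T\in\cT$.
\end{proposition}

\subsection{Proof of Proposition \ref{P:smooth}}

\begin{proof}
Let $v(s):=T(s)-s$, and for $\epsilon\in(0,1)$ put
\[
v_\epsilon:=(1-\epsilon)\sgn(v)(|v|-\epsilon)_+.
\]
This function vanishes for large $s$. Each of its difference quotients is the corresponding quotient of $v$ times a factor in $[0,1-\epsilon]$, and so is at least $-1+\epsilon$. As $h$ is convex with minimum at $1$, we get $\cE(\mathrm{id}+v_\epsilon)\leq\cE(T)$.

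Take a smooth probability density $\chi_\epsilon$ supported in $[\epsilon,2\epsilon]$, and set
\[
T_\epsilon(s):=s+\int v_\epsilon(s+u)\chi_\epsilon(u)\,du,\qquad s>-\epsilon.
\]
Replacing $v_\epsilon$ by $v_\epsilon(\cdot+u)$ with $u>0$ does not raise the energy, because the density of $\nu_0$ is increasing. Jensen's inequality therefore gives $\cE(T_\epsilon)\leq\cE(T)$. The map $T_\epsilon$ is smooth, satisfies $T_\epsilon'\geq\epsilon$, and is the identity for large $s$, so its restriction to $[0,\infty)$ extends to an element of $\cT_0$. As $\epsilon\to0$, it converges to $T$ at every continuity point of $T$.
\end{proof}

\subsection{Proof of Proposition \ref{P:identity}}

\begin{proof}
Choose $L$ such that $T\geq-L$ and $v(s):=T(s)-s$ vanishes for $s\geq L$. Then $\mu$ is supported in $[-L,L]$, and
\begin{equation}\label{moments}
\mu(\R)=0,\qquad\int x\,d\mu(x)=\int v\,d\nu_0.
\end{equation}
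In particular $\mu\in\cZ_0$. For $A>2L$, let $\sigma:=\nu_0|_{[0,A]}$ and $U(x):=\int\log|x-y|\,d\sigma(y)$. The density of $\sigma$ is H\"older continuous on $(-\infty,A)$. Hence $U'(x)=\mathrm{p.v.}\int(x-y)^{-1}d\sigma(y)$ on $[-L,L]$, and the principal value converges uniformly there. Substituting $y=u^2$, we find for $|x|\leq L$ that
\begin{equation}\label{potential}
\begin{aligned}
U'(x)&=-\frac{2\sqrt A}{\pi}+\frac2\pi\,\mathrm{p.v.}\!\int_0^{\sqrt A}\frac{x\,du}{x-u^2}
=-\frac{2\sqrt A}{\pi}+\sqrt{x_-}+O_L(A^{-1/2}),\\
U(x)&=U(0)-\frac{2\sqrt A}{\pi}x-\frac23x_-^{3/2}+O_L(A^{-1/2}).
\end{aligned}
\end{equation}
Now integrate the identity
\[
h\Big(\frac{T(s)-T(t)}{s-t}\Big)=\frac{v(s)-v(t)}{s-t}-\log|T(s)-T(t)|+\log|s-t|
\]
against $\sigma\otimes\sigma$. The first term on the right is at least $-1$, so its integral is the limit of the integrals over $\{|s-t|>\epsilon\}$, which is $2\int vU'd\nu_0$. Since $T_\#\sigma=\sigma+\mu$, the other two terms give $\Sigma(\sigma+\mu)-\Sigma(\sigma)=\Sigma(\mu)-2\int Ud\mu$. By (\ref{moments}) and (\ref{potential}), the terms of order $\sqrt A$ cancel, and
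\[
\iint h\Big(\frac{T(s)-T(t)}{s-t}\Big)d\sigma(s)d\sigma(t)=\Sigma(\mu)+\frac43\int x_-^{3/2}d\mu(x)+O_L(A^{-1/2}).
\]
Letting $A\to\infty$ gives $\cE(T)=I(\mu)$. For the last claim, given $\mu\in\cZ_0$, take $T(s):=\inf\{t:(\mu+\nu_0)((-\infty,t])\geq\nu_0([0,s])\}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:rates}}

\begin{proof}
We may assume $\cE(T)<\infty$. Take $T_j$ from Proposition \ref{P:smooth}. Proposition \ref{P:identity} gives $I_1(\Pi(T_j))\leq\cE(T)$, and the first inequality follows from Lemma \ref{L:cont}. Since $\psi_\mu(x)$ is a continuous function of $\phi_\mu(x)$, the same lemma reduces the second inequality to $I_2\leq I_1$.

So let $\mu\in\cZ_0$ and $|x|\leq R_0$, and put $\phi:=\mu([-R_0,x])$. We must show that $\psi_\mu(x)\leq I(\mu)$. We use the classical formula
\begin{equation}\label{fourier}
\Sigma(\mu)=\int_0^\infty|\hat\mu(\xi)|^2\frac{d\xi}{\xi},\qquad\hat\mu(\xi):=\int e^{i\xi u}d\mu(u).
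\end{equation}
To obtain it, integrate $\frac12\log(1+(s-t)^2/\epsilon^2)=\int_0^\infty e^{-\epsilon\xi}(1-\cos\xi(s-t))\xi^{-1}d\xi$ against $\mu\otimes\mu$, use $\mu(\R)=0$, and let $\epsilon\to0$. As $\mu\geq0$ on $(-\infty,0]$, both terms of $I(\mu)$ are non-negative, and
\begin{equation}\label{left}
I(\mu)\geq\tfrac43|x|^{3/2}\mu((-\infty,-|x|]).
\end{equation}
This settles the case $x<0$. There is nothing to prove if $x=0$ or $\phi=0$.

In the remaining case put $p:=\min\{|\phi|,x^{3/2}\}$. We have $p^2\geq\min\{\phi^2,x^3/6\}$ and $\log(4x^{3/2}/p)\leq3\log\max\{2,x^{3/2}/|\phi|\}$, so it suffices to prove
\begin{equation}\label{goal}
I(\mu)\geq\frac{cp^2}{\log(4x^{3/2}/p)}.
\end{equation}
If $\mu((-\infty,-x])\geq p/4$, this follows from (\ref{left}). Otherwise $|\mu([-x,x])|\geq3p/4$. Let $\delta:=p/(4\sqrt x)\leq x/4$, and let $f_a$ be the trapezoidal function that equals $1$ on $[-a,a]$ and falls linearly to $0$ at $\pm(a+\delta)$. Since $\mu\geq-\nu_0$ and $\nu_0([x-\delta,x+\delta])\leq p/4$,
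\[
\int f_{x-\delta}\,d\mu-\frac p4\leq\mu([-x,x])\leq\int f_x\,d\mu+\frac p4.
\]
Thus $|\int fd\mu|\geq p/2$ for some $f\in\{f_{x-\delta},f_x\}$. For $\xi>0$ we have $|\hat f(\xi)|\leq C\min\{x,\xi^{-1},\delta^{-1}\xi^{-2}\}$. Fourier inversion, the Cauchy--Schwarz inequality and (\ref{fourier}) give
\[
p^2\leq C\,\Sigma(\mu)\int_0^\infty\xi|\hat f(\xi)|^2d\xi\leq C\,I(\mu)\log(x/\delta),
\]
which is (\ref{goal}).
\end{proof}

\section{Estimates for the Gaussian unitary ensemble}\label{S4}

In this section we show that $\cE$ is the cost of a deviation under $\PP_k$. The first proposition below is the upper bound, and the second is the lower bound.

\begin{proposition}\label{P:upper}
Let $\Gamma>0$, and let $A_k\subseteq W$ be Borel sets with $\PP_k(A_k)\geq e^{-\Gamma k^2}$ for infinitely many $k$. Then, along a subsequence, there are $x^{(k)}\in A_k$ that converge pointwise to a map $T\in\cT$ with
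\begin{equation}\label{upperconcl}
\cE(T)\leq\Gamma,\qquad\int_0^\infty\min\{1,|T(s)-s|\}^2ds\leq C(1+\Gamma).
\end{equation}
\end{proposition}

\begin{proposition}\label{P:lower}
For all $T\in\cT_0$ and $\delta>0$,
\[
\liminf_{k\to\infty}k^{-2}\log\PP_k\big(d(\Pi(x),\Pi(T))<\delta\big)\geq-\cE(T).
\]
\end{proposition}

\subsection{Two preliminary lemmas}

For $\theta\in(0,1/2]$ and $x,y\in W$, define
\[
D_\theta(x,y):=\frac{\theta H(x)+(1-\theta)H(y)-H(\theta x+(1-\theta)y)}{\theta}.
\]
By (\ref{H}),
\begin{equation}\label{D}
D_\theta(x,y)=\frac{(1-\theta)k}{2\sqrt\ell}\sum_i(x_i-y_i)^2+\sum_{i\neq j}h_\theta\Big(\frac{x_i-x_j}{y_i-y_j}\Big),
\end{equation}
where $h_\theta(r):=\theta^{-1}\log(1+\theta(r-1))-\log r$. With $h_\theta(0)=h_\theta(\infty)=\infty$, this is a continuous map from $[0,\infty]$ to itself. By concavity of the logarithm, $h_\theta$ increases to $h$ as $\theta$ decreases to $0$. In particular,
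\begin{equation}\label{hlower}
h_\theta(r)\geq h_{1/2}(r)=\log\Big(1+\frac{(r-1)^2}{4r}\Big)\geq\frac19\min\{1,(r-1)^2\}.
\end{equation}

\begin{lemma}\label{L:PL}
If $A,B\subseteq W$ are Borel sets of positive probability, then
\[
\inf_{x\in A,\,y\in B}D_\theta(x,y)\leq-\log\PP_k(A)-\frac{1-\theta}{\theta}\log\PP_k(B).
\]
\end{lemma}

\begin{proof}
Call the infimum $D$. Since $W$ is convex, Proposition \ref{P:PL} applies to $f_1=e^{-H}\mathbf 1_A$, $f_0=e^{-H}\mathbf 1_B$ and $f=e^{-\theta D-H}\mathbf 1_W$. It gives $e^{-\theta D}\geq\PP_k(A)^\theta\PP_k(B)^{1-\theta}$.
\end{proof}

The next lemma is the Hardy inequality. The first sum in (\ref{D}) holds the particles in place at the largest scale, and the second passes this control from each dyadic scale to the one below. Define $s_j$ by $\nu_0([0,s_j])=2^j$, so that $s_j=(3\pi2^{j-1})^{2/3}$.

\begin{lemma}\label{L:Hardy}
If $x,y\in W$ and $\Delta(y)\leq1/3$, then
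\[
\int_{s_0}^{s_{J+1}}\min\{1,|x(s)-y(s)|\}^2ds\leq Ck^{-2}D_\theta(x,y).
\]
\end{lemma}

\begin{proof}
Let $w_i:=\min\{1,|x_i-y_i|\}$. For $0\leq j\leq J$, let $\Lambda_j:=\{i:2^jk<i\leq2^{j+1}k\}$, let $\bar w_j$ be the root mean square of $w$ over $\Lambda_j$, and put $b_j:=2^{j/3}\bar w_j$. Set $b_{J+1}:=0$.

Suppose $j<J$, $i\in\Lambda_j$ and $i'\in\Lambda_{j+1}$. Lemma \ref{L:typical}(c) gives $0<y_{i'}-y_i\leq C2^{2j/3}$. Also $|w_{i'}-w_i|\leq\min\{1,|(x_{i'}-x_i)-(y_{i'}-y_i)|\}$. Hence by (\ref{hlower}),
\[
h_\theta\Big(\frac{x_{i'}-x_i}{y_{i'}-y_i}\Big)\geq c2^{-4j/3}(w_{i'}-w_i)^2.
\]
There are $2^{2j+1}k^2$ such pairs. By the triangle inequality in $L^2(\Lambda_j\times\Lambda_{j+1})$, their contribution to (\ref{D}) is at least
\[
ck^22^{2j/3}(\bar w_j-\bar w_{j+1})^2=ck^2(b_j-2^{-1/3}b_{j+1})^2.
\]
Since $\sqrt\ell=2^{1+J/3}$, the indices in $\Lambda_J$ contribute at least $k^2b_J^2/8$ to the first term of (\ref{D}). All terms of (\ref{D}) are non-negative, so the triangle inequality in $\R^{J+1}$ yields
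\[
(1-2^{-1/3})^2\sum_{j=0}^Jb_j^2\leq\sum_{j=0}^J(b_j-2^{-1/3}b_{j+1})^2\leq Ck^{-2}D_\theta(x,y).
\]
Finally, $\nu_0$ has density at least $c2^{j/3}$ on $[s_j,s_{j+1}]$. This interval therefore contributes at most $C2^{-j/3}2^j\bar w_j^2=Cb_j^2$ to the integral in the statement.
\end{proof}

\subsection{Proof of Proposition \ref{P:upper}}

\begin{proof}
The set $B_k:=\{\Delta^2\leq2\EE_k[\Delta^2]\}$ has probability at least $1/2$. For infinitely many $k$, Lemma \ref{L:PL} with $\theta=1/k$ provides $x=x^{(k)}\in A_k$ and $y=y^{(k)}\in B_k$ such that
\begin{equation}\label{cost}
D_{1/k}(x,y)\leq\Gamma k^2+k.
\end{equation}
By Lemma \ref{L:typical}, $\Delta(y)\to0$ and $y(s)\to s$. By Helly's selection theorem, along a subsequence $x$ converges pointwise to a non-decreasing map $T:(0,\infty)\to[-\infty,\infty]$.

Lemma \ref{L:Hardy} and Fatou's lemma give the second bound in (\ref{upperconcl}). If $|T(s)-s|\geq2\delta$ with $0<\delta<1<s$, then by monotonicity $|T(t)-t|\geq\delta$ throughout one of the intervals $[s-\delta,s]$ and $[s,s+\delta]$. Since the integral converges, for each $\delta$ this cannot happen at arbitrarily large $s$. Thus $T(s)-s\to0$, and in particular $T<\infty$ everywhere.

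Next, (\ref{D}) and (\ref{cost}) give
\begin{equation}\label{fatou}
\iint h_{1/k}\Big(\frac{x(s)-x(t)}{y(s)-y(t)}\Big)d\nu_0(s)d\nu_0(t)\leq\Gamma+\frac1k,
\end{equation}
where the integral is over the pairs for which $y(s)$ and $y(t)$ are finite and distinct. Every fixed pair $s\neq t$ is eventually of this kind. If $r_k\to r$ in $[0,\infty]$, then $\liminf h_{1/k}(r_k)\geq\sup_\theta h_\theta(r)=h(r)$. If $T$ were $-\infty$ on an interval, the integrand in (\ref{fatou}) would tend to $\infty$ for $s$ in that interval and all large $t$, contradicting Fatou's lemma. So $T$ is real-valued and belongs to $\cT$. Fatou's lemma applied to (\ref{fatou}) now gives $\cE(T)\leq\Gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{P:lower}}

\begin{proof}
Let $v(s):=T(s)-s$, and let $\mathbb Q_k$ be the law of $Tx:=(T(x_1),\dots,T(x_n))$ under $\PP_k$. By a change of variables, its relative entropy is
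\[
\Ent(\mathbb Q_k|\PP_k)=\EE_k\Big[H(Tx)-H(x)-\sum_i\log T'(x_i)\Big].
\]
The density $e^{-H}$ is a polynomial times a Gaussian and vanishes on $\partial W$. Integration by parts therefore gives the loop equation
\[
0=\EE_k\Big[\sum_iv(x_i)\partial_iH(x)-\sum_iv'(x_i)\Big].
\]
Put $\Psi(s,t):=h\big(\frac{T(s)-T(t)}{s-t}\big)$, with $\Psi(s,s):=h(T'(s))$. By (\ref{H}),
\[
H(Tx)-H(x)-\sum_iv(x_i)\partial_iH(x)=\sum_{i\neq j}\Psi(x_i,x_j)+\frac{k}{2\sqrt\ell}\sum_iv(x_i)^2,
\]
while $v'(x_i)-\log T'(x_i)=\Psi(x_i,x_i)$. Subtracting the loop equation from the entropy, we obtain the exact formula
\begin{equation}\label{entropy}
k^{-2}\Ent(\mathbb Q_k|\PP_k)=\EE_k[\Phi(x)],\qquad\Phi(x):=\iint\Psi\,d\rho_xd\rho_x+\frac{1}{2\sqrt\ell}\int v^2d\rho_x.
\end{equation}

We claim that $\EE_k[\Phi]\to\cE(T)$. Let $g(s):=(1+s_+)^{-2}$. The difference quotients of $T$ lie in a compact subset of $(0,\infty)$, and $v$ is smooth with compact support. Hence $\Psi$ is continuous, $v^2\leq C_Tg$, and
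\[
0\leq\Psi(s,t)\leq C_T\Big(\frac{v(s)-v(t)}{s-t}\Big)^2\leq C_Tg(s)g(t).
\]
Since $M_x(t)\leq(1+\Delta(x))(1+t_+^{3/2})$, integration by parts gives, for $L\geq1$,
\[
\int g\,d\rho_x\leq C(1+\Delta(x)),\qquad\int_{(L,\infty)}g\,d\rho_x\leq C(1+\Delta(x))L^{-1/2}.
\]
The first bound shows that $0\leq\Phi\leq C_T(1+\Delta)^2$. By the second bound and Lemma \ref{L:typical}(b), the finite measures $g\rho_x$ converge weakly to $g\nu_0$ along any sequence with $\Delta(x)\to0$, and then $\Phi(x)\to\mathcal E(T)$. Lemma \ref{L:typical}(a) now shows that $\Phi$ is uniformly integrable and tends to $\cE(T)$ in probability, which proves the claim.

Let $A_k:=\{x\in W:d(\Pi(x),\Pi(T))<\delta\}$. If $\Delta(x)\to0$, then $T(x(s))\to T(s)$ for all $s>0$, so $\Pi(Tx)\to\Pi(T)$ by Lemma \ref{L:cont}. Hence $\mathbb Q_k(A_k)\to1$. The proposition follows from (\ref{entropy}), the claim, and the standard consequence of Jensen's inequality
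\[
\mathbb Q_k(A_k)\log\PP_k(A_k)\geq-\Ent(\mathbb Q_k|\PP_k)-\log2.\qedhere
\]
\end{proof}

\section{Proof of the large deviation bounds}\label{S5}

It remains to carry the estimates of Section \ref{S4} over to the Airy point process by means of (\ref{transfer}).

\subsection{Proof of Theorem \ref{Main1}, parts (b) and (c)}

\begin{proof}[Proof of Theorem \ref{Main1}, part (b)]
Let $F$ be closed, and let $\Gamma>0$ satisfy
\begin{equation}\label{assume}
\limsup_{k\to\infty}k^{-2}\log\PP(\nu_{k;R_0}\in F)>-\Gamma.
\end{equation}
By (\ref{transfer}), the sets $A_k:=\{x:\Pi(x)\in F^{\epsilon_k}\}$ satisfy the hypothesis of Proposition \ref{P:upper}. The resulting map $T\in\cT$ obeys (\ref{upperconcl}), and $\Pi(T)\in F$ by Lemma \ref{L:cont}. Proposition \ref{P:rates} gives $\inf_FI_2\leq\Gamma$ and $\inf_F\bar I_1\leq\Gamma$. Therefore
\begin{equation}\label{UB}
\limsup_{k\to\infty}k^{-2}\log\PP(\nu_{k;R_0}\in F)\leq-\max\Big\{\inf_FI_2,\ \inf_F\bar I_1\Big\}.
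\end{equation}

Now suppose that $\mu_j\in F$ and $I_2(\mu_j)\to0$. For fixed $x\neq0$, $\psi_\mu(x)$ is a non-decreasing function of $|\phi_\mu(x)|$ that vanishes only at $0$. So $\phi_{\mu_j}(x)\to0$ for every $x\in[-R_0,R_0]\setminus\{0\}$. The positive measures $\mu_j+\nu_0$ then converge weakly to $\nu_0$ on $[-R_0,R_0]$, and hence $0\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}, part (c)]
The set $K_\eta$ is closed, because total variation is weakly lower semicontinuous. It is relatively compact, because the measures $\mu+\nu_0$ with $\mu\in K_\eta$ are positive and have bounded mass on a compact interval.

For $\eta>1$, the complement of $K_\eta$ lies in the closed set
\[
F:=\{\mu\in\cX:(\mu+\nu_0)([-R_0,R_0])\geq\eta-1\}.
\]
If (\ref{assume}) holds for this $F$, the map $T$ found above has $\nu_0(\{T\leq R_0\})\geq\eta-1$. Hence $T\leq R_0$ on $(0,(\eta-1)^{2/3})$, and the second bound in (\ref{upperconcl}) gives
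\[
(\eta-1)^{2/3}-R_0-1\leq C(1+\Gamma).
\]
So for each $\Gamma$, (\ref{assume}) fails once $\eta$ is large enough.
\end{proof}

\subsection{Proof of Theorem \ref{Main1}, part (a), and of Theorem \ref{Main2}}

\begin{proof}[Proof of Theorem \ref{Main1}, part (a)]
Let $\tilde\mu\in\cZ_0$ satisfy $\tilde\mu|_{[-R_0,R_0]}\in O$ and $I(\tilde\mu)<\infty$. By Propositions \ref{P:identity} and \ref{P:smooth} and Lemma \ref{L:cont}, there is $T\in\cT_0$ with $\Pi(T)\in O$ and $\cE(T)\leq I(\tilde\mu)$. Choose $\delta>0$ such that $O$ contains the ball of radius $2\delta$ around $\Pi(T)$. For large $k$, (\ref{transfer}) gives
\[
\PP(\nu_{k;R_0}\in O)\geq\PP_k\big(d(\Pi(x),\Pi(T))<\delta\big)-e^{-k^3}.
\]
By Proposition \ref{P:lower}, $\liminf k^{-2}\log\PP(\nu_{k;R_0}\in O)\geq-I(\tilde\mu)$. Optimizing over $\tilde\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
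The function $\bar I_1$ is non-negative and lower semicontinuous, and it has the same infimum as $I_1$ on every open set. The two bounds of the LDP are thus Theorem \ref{Main1}(a) and (\ref{UB}). Applying the lower bound to the complement of $K_\eta$ and using Theorem \ref{Main1}(c), we see that each level set of $\bar I_1$ lies in some $K_\eta$. The level sets are therefore compact.
\end{proof}

\end{document}
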